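# Wheeled Koszul duality beyond unimodular Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granåker proved that the wheeled operad of unimodular Lie algebras is Koszul. We extend this to a necessary and sufficient condition for linear families of Lie brackets with arbitrary linear trace conditions. For operads with the PBW property, we show that splitting of operations both preserves and reflects wheeled Koszulness. We deduce that every quadratic wheeled operad over an iterated splitting of Lie, Com or Ass, or over its dual, is Koszul. This gives minimal resolutions for unimodular pre-Lie, post-Lie, Leibniz and dendriform algebras, among infinitely many others. In contrast, no quadratic wheeled operad over the Poisson operad is Koszul.

## 1. Introduction

The ground field $k$ has characteristic zero. Operads are concentrated in degree zero and finite dimensional in each arity, with $P(0)=0$ and $P(1)=k$. "Quadratic" means binary quadratic.

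A quadratic wheeled operad [MMS, §5] is given by a quadratic operad $P$ and a subspace $T\subset P(2)$. We denote it by $P_T$. Its algebras are the finite dimensional $P$-algebras satisfying
$$\operatorname{tr}\mu(x,-)=0\qquad(\mu\in T).$$
The extreme cases are the *wheeled completion* $P^\circlearrowleft=P_0$ and the *unimodular* operad $\mathcal UP=P_{P(2)}$.

We use the following facts from [MMS, §5], recalled in [G, §2.3].

* The Koszul dual of $P_T$ is $(P^!)_{T^\perp}$.
* One of these is Koszul if and only if the other is.
* In that case, the minimal resolution of $P_T$ is the wheeled cobar construction on the linear dual of $(P^!)_{T^\perp}$.

### Previous results

Merkulov [Me] proved that $\mathrm{Lie}^\circlearrowleft$ is Koszul. Markl, Merkulov and Shadrin [MMS] proved this for $\mathrm{Com}^\circlearrowleft$ and $\mathrm{Ass}^\circlearrowleft$. Granåker [G] gave a direct proof for $\mathcal U\mathrm{Lie}$ and described the minimal resolutions of $\mathcal U\mathrm{Lie}$ and $\mathcal U\mathrm{Ass}$. Bruinsma [Br] showed that $\mathrm{Pois}^\circlearrowleft$ is not Koszul, so Koszulness of $P$ does not suffice.

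The most general result I know is due to Dotsenko [D]. For operads with the PBW property, he computes the wheeled bar homology when *all* traces are set to zero. This applies to $P_T$ when its wheeled part vanishes, as for $\mathcal U\mathrm{Com}$. The theorems below have no such restriction.

### New results

Let $R$ be a quadratic commutative algebra with $\dim R_1<\infty$. Put $\mathrm{Com}_R(n)=R_{n-1}$, with trivial symmetric group actions and composition given by multiplication. This operad is known to be Koszul when $R$ is [DK]. Let $\mathrm{Lie}_R$ be its Koszul dual.

For $T\subset R_1$, an algebra over $(\mathrm{Lie}_R)_{T^\perp}$ is a space $\mathfrak g$ with a bracket $\Lambda^2\mathfrak g\to R_1\otimes\mathfrak g$ that makes $R\otimes\mathfrak g$ a Lie algebra over $R$, unimodular modulo the ideal $TR$.

**Theorem A.** *The wheeled operad $(\mathrm{Lie}_R)_{T^\perp}$ is Koszul if and only if $R$ is a Koszul algebra and the ideal $TR$ has a linear free resolution over $R$. In particular, $\mathcal U\mathrm{Lie}_R$ is Koszul if and only if $R$ is.*

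Granåker's theorem is the case $R=k[u]$, $T=0$. Polynomial rings give any number of compatible Lie brackets, with any linear subspace of them required to be unimodular.

Next, let $\odot$ be the Hadamard product, $(M\odot N)(n)=M(n)\otimes N(n)$. The Koszul duals of $\mathrm{Perm}\odot Q$ and $\mathrm{ComTrias}\odot Q$ are the Manin products $\mathrm{PreLie}\bullet Q^!$ and $\mathrm{PostLie}\bullet Q^!$ [V]. These split each operation of $Q^!$ into two or three parts [BBGN].

Let $\partial Q$ be the twisted associative algebra recalled in §2. For Koszul $Q$, Khoroshkin [K] proved that $\partial Q$ is Koszul exactly when the enveloping algebras of $Q^!$-algebras have the PBW property.

**Theorem B.** *Let $Q$ be a quadratic operad with $\partial Q$ Koszul. Let $O$ be $\mathrm{Perm}$ or $\mathrm{ComTrias}$, and put $Q'=O\odot Q$. Then $\partial Q'$ is Koszul, and for every $T\subset Q(2)$,*
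$$Q'_{O(2)\otimes T}\text{ is Koszul}\iff Q_T\text{ is Koszul}.$$
*In particular, for $P=Q^!$, if one of $\mathcal UP$, $\mathcal U(\mathrm{PreLie}\bullet P)$, $\mathcal U(\mathrm{PostLie}\bullet P)$ is Koszul, then all three are.*

Some hypothesis on $Q$ is needed, because splitting does not even preserve ordinary Koszulness in general [V]. Theorem B can be iterated, and it applies to $\mathrm{Com}_R$ for every Koszul $R$. Starting from the three classical operads, we can treat all trace conditions.

**Theorem C.** *Let $Q_0\in\{\mathrm{Com},\mathrm{Lie},\mathrm{Ass}\}$, let $p,q\ge0$, and put*
$$Q=\mathrm{Perm}^{\odot p}\odot\mathrm{ComTrias}^{\odot q}\odot Q_0.$$
*Every quadratic wheeled operad with operadic part $Q$ or $Q^!$ is Koszul.*

*The minimal resolution of $\mathcal U(Q^!)$ has, besides the generators of $(Q^!)_\infty$, exactly $2^p(2^n+1)^q\,w_n$ generators with $n\ge1$ inputs and no output. They have homological degree $n$. For $Q_0=\mathrm{Com},\mathrm{Lie},\mathrm{Ass}$ respectively,*
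$$w_n=1,\qquad (n-1)!,\qquad 2(n-1)!\Big(1+\sum_{j=1}^{n-1}\frac1j\Big).$$

Granåker's theorem is again the first case. Other cases include the following.

| $Q$ | $Q^!$ |
|---|---|
| Perm | pre-Lie |
| ComTrias | post-Lie |
| Perm $\odot$ Lie (Leibniz) | Zinbiel |
| Perm $\odot$ Ass (diassociative) | dendriform |
| ComTrias $\odot$ Ass (triassociative) | tridendriform |
| Perm $\odot$ Perm $\odot$ Ass | quadri-algebras |

Dotsenko [D] showed that if $P^\circlearrowleft$ is Koszul, then the Lie algebra of divergence-free derivations of positive weight of the free algebra $P(V)$ is Koszul in weights less than $\frac13\dim V$. This conclusion therefore holds for all the operads $Q$ and $Q^!$ of Theorem C.

Finally, we strengthen Bruinsma's counterexample.

**Theorem D.** *There is no subspace $T$ for which $\mathrm{Pois}_T$ is Koszul.*

The description of wheeled operads through $\partial P$, and the link with cyclic homology, follow [D]. The path decomposition in Lemma 2 follows the approach of [K]. The main new step is Lemma 7, which compares the cyclic complexes of $\partial Q'$ and $\partial Q$.

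## 2. A criterion

We use species and homological grading. For species, $\otimes$ is the Cauchy product,
$$(M\otimes N)(I)=\bigoplus_{I=J\sqcup J'}M(J)\otimes N(J'),$$
and a *twisted algebra* is a monoid for this product. We write $k$ and $X$ for the one-dimensional species in arities $0$ and $1$, and $\mathsf T(V)$ for the tensor algebra. All modules are right modules. All filtrations below are finite in each arity.

Put $\partial M(I)=M(I\sqcup\{\star\})$. For an operad $P$, composition at $\star$ makes $A=\partial P$ a twisted algebra in $P$-modules, with $A(0)=k$. Let $\bar A$ be its part of positive arity. If $M$ is a $P$-module, then $\partial M$ is an $A$-module in $P$-modules.

We use two bar complexes; see [F, LV] for background.

* For a complex $M$ of $P$-modules, $\mathsf B_P(M)$ is spanned by rooted trees with root vertex decorated by $M$ and other vertices decorated by $\bar P$. Each internal edge has degree $1$, and the bar differential contracts edges.
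* For a complex $L$ of $A$-modules, $\mathsf B_A(L)=L\otimes\mathsf T(s\bar A)$ is the usual bar complex.

Denote their homology by $\operatorname{Tor}^P(M)$ and $\operatorname{Tor}^A(L)$. In either case, call the complex of modules **$d$-linear** if its Tor in arity $n$ is concentrated in degree $n-d$, for every $n$.

Thus $P$ is a Koszul quadratic operad if and only if the trivial module $X$ is $1$-linear. The algebra $A$ is Koszul if and only if $k$ is $0$-linear. The free module $P$ is always $1$-linear.

**Lemma 1.**

1. *The class of $d$-linear complexes is closed under quasi-isomorphisms, extensions and direct summands.*
2. *If complexes of $P$-modules $M,N$ are $d$-linear and $e$-linear, then $M\otimes N$ is $(d+e)$-linear.*
3. *If $P$ is Koszul and $H_*(M(n))$ is concentrated in degree $n-d$ for all $n$, then $M$ is $d$-linear.*

*Proof.* Bar complexes are exact functors and preserve quasi-isomorphisms, which gives (1). The identity $\mathsf B_P(M\otimes N)=\mathsf B_P(M)\otimes\mathsf B_P(N)$ gives (2).

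For (3), filter $M$ by arity. The graded pieces are trivial modules, and the $r$-th piece has Tor equal to $H_*(M(r))\otimes_{S_r}\operatorname{Tor}^P(X)^{\otimes r}$. In arity $n$ this has degree $(r-d)+(n-r)$. ∎

**Lemma 2.** *Suppose $A=\partial P$ is Koszul. Then $P$ is Koszul. If $M$ is a $P$-module with $M(0)=0$ and $\partial M$ is $d$-linear over $A$, then $M$ is $(d+1)$-linear over $P$.*

*Proof.* Decompose a tree into the path from its root to the leaf $\star$ and the subtrees attached to this path. This gives an isomorphism of complexes
$$\partial\,\mathsf B_P(M)\cong\mathsf B_P\big(\mathsf B_A(\partial M)\big).\tag{1}$$
First take $M=X$, so that $\partial M=k$. The proof of Lemma 1(3) in arity $n$ uses $\operatorname{Tor}^P(X)$ only in arities at most $n$. By induction, (1) therefore shows that $\operatorname{Tor}^P(X)(n+1)$ is concentrated in degree $n$. So $P$ is Koszul. The second assertion follows from (1) and Lemma 1(3). ∎

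Let $C(P)$ be Connes' cyclic complex of $\bar A$:
$$C_m(P)=(\bar A^{\otimes(m+1)})_{\mathbb Z/(m+1)},$$
with the usual signed action and the Hochschild differential. It is a complex of $P$-modules. Its zeroth homology
$$W(P)=\bar A/[\bar A,\bar A]$$
is the wheeled part of $P^\circlearrowleft$. Here we omit the vertexless loop, which is not in the augmentation ideal.

We have $W(P)(1)=P(2)$. The wheeled part of $P_T$ is $W(P)/\langle T\rangle$, where $\langle T\rangle$ is the submodule generated by $T$. Define
$$K_T(P)=\ker\big(C(P)\to W(P)/\langle T\rangle\big),$$
and write $K(P)$ for this complex when $T=0$. There is an exact sequence
$$0\to K(P)\to K_T(P)\to\langle T\rangle\to0.\tag{2}$$

**Proposition 3.** *$P_T$ is Koszul if and only if $P$ is Koszul and $K_T(P)$ is $1$-linear.*

*Proof.* Up to a shift and a sign twist depending only on the numbers of legs, the wheeled bar construction is the complex of decorated connected graphs with internal edges of degree $1$. Its differential contracts edges, including loops. Koszulness means that the homology is concentrated in the degree of the graphs whose vertices are all binary operations.

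For graphs with one output, this is Koszulness of $P$. For graphs with $n$ inputs and no output, it means concentration in degree $n$.

A graph with no output is of one of two kinds. It may be a tree with root decorated by $W(P)/\langle T\rangle$. Otherwise it is a directed cycle with trees attached. A decorated cycle with $m+1$ vertices is an element of $C_m(P)$ placed in degree $m+1$. Contracting its edges gives the Hochschild differential if $m>0$, and the map $C_0(P)\to W(P)/\langle T\rangle$ if $m=0$.

The part with no output is therefore
$$\mathsf B_P\big(\operatorname{Cone}(C(P)\to W(P)/\langle T\rangle)\big).$$
The cone is quasi-isomorphic to the suspension of $K_T(P)$, and the claim follows. ∎

## 3. Families of Lie brackets

Let $P=\mathrm{Com}_R$ and $A=\partial P$, so that $A(n)=R_n$. A graded $R$-module $L=\bigoplus_{j\ge0}L_j$ gives a $P$-module $M_L$ with $M_L(n)=L_{n-1}$. Call $L$ *linear* if $\operatorname{Tor}^R_i(L,k)_j=0$ for $i\ne j$. Write $\mathsf B_R(L)_j$ for the weight $j$ part of its ordinary bar complex.

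**Lemma 4.**

1. *If $R$ is Koszul, then $A$ is Koszul, and $M_L$ is $1$-linear for every linear $L$.*
2. *For any $R$, if $M_L$ is $1$-linear then $L$ is linear.*

*Proof.* (1) In degree $r$, the complex $\mathsf B_A(\partial M_L)(n)$ is
$$\bigoplus_{[n]=I_0\sqcup\dots\sqcup I_r}L_{|I_0|}\otimes R_{|I_1|}\otimes\dots\otimes R_{|I_r|},\tag{3}$$
where $I_1,\dots,I_r$ are nonempty. Assign to each summand the permutation obtained by listing the blocks in turn, each in increasing order. Merging adjacent blocks either preserves this permutation or lowers it lexicographically, so we can filter by it.

In the graded piece of a given permutation, every descent carries a bar that cannot be removed. All other bars are optional. If the maximal increasing runs have lengths $\beta_0,\dots,\beta_t$, this piece is
$$\mathsf B_R(L)_{\beta_0}\otimes\mathsf B_R(k)_{\beta_1}\otimes\dots\otimes\mathsf B_R(k)_{\beta_t}.$$
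Its homology lies in degree $\sum\beta_i=n$. Hence $\partial M_L$ is $0$-linear. Taking $L=k$ shows that $A$ is Koszul, and Lemma 2 finishes the proof.

(2) We use a version of Fresse's levelization of trees [F]. Define
$$\lambda:\mathsf B_P(M_L)(n+1)\to\mathsf B_R(L)_n$$
as follows. Given a tree, sum over all total orders of its vertices in which parents precede children. For each order, write down the tensor of the decorations, with the sign obtained by treating non-root vertices as odd.

This is a chain map. Indeed, terms that multiply two consecutive incomparable vertices cancel in pairs, since $R$ is commutative. The remaining terms multiply a parent by a child that immediately follows it. For a fixed edge, such orders correspond bijectively to the orders of the tree with that edge contracted.

The complex (3) is the subcomplex of trees whose vertices all lie on the path to the last leaf. On this subcomplex, $\lambda$ is the projection onto the $S_n$-coinvariants. That projection is surjective on homology, and hence so is $\lambda$. ∎

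By Lemmas 4 and 2, $\mathrm{Com}_R$ is quadratic when $R$ is a polynomial ring. For any quadratic $R$ it is a quotient of such an operad by relations of arity three, so it is quadratic as well.

**Proof of Theorem A.** By duality we may consider $P_T$. The twisted algebra $A$ is commutative, so $C_1(P)\to C_0(P)$ is zero. Hence
$$K_T(P)=\langle T\rangle\oplus C_{\ge1}(P),\qquad\langle T\rangle(n)=(TR)_n.$$

Suppose $P_T$ is Koszul. Then $X$ and $\langle T\rangle$ are $1$-linear by Proposition 3. Lemma 4(2) shows that $R$ is Koszul and that $TR$ has a linear resolution.

Conversely, assume these two conditions. Then $R_{>0}$ also has a linear resolution. By Lemmas 4(1) and 2, $P$ is Koszul and both $\langle T\rangle$ and $\bar A$ are $1$-linear. The module $C_m(P)$ is a summand of $\bar A^{\otimes(m+1)}$, so it is $(m+1)$-linear. Placed in degree $m$, it is $1$-linear. Filtering by $m$ shows that $C_{\ge1}(P)$ is $1$-linear, and Proposition 3 applies. ∎

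**Example.** Koszulness can depend on $T$. Let $R=k[u,v,w]/(u^2,v^2,w^2)$. The choices $T=0$ and $T=R_1$ give Koszul wheeled operads. The choice $T=k(u+v+w)$ does not, because the annihilator of $u+v+w$ is nonzero but has no nonzero linear forms.

## 4. Splitting of operations

Throughout this section $A=\partial Q$ is Koszul, $O$ is Perm or ComTrias, and $Q'=O\odot Q$. Put $D=\partial O$ and $A'=\partial Q'=D\odot A$.

### 4.1. A normal form in $D$

The space $O(I)$ has a basis of *admissible* subsets of $I$. These are the singletons for Perm and the nonempty subsets for ComTrias. Composition is
$$S\circ_iS'=\begin{cases}(S\setminus\{i\})\cup S'&\text{if }i\in S,\\ S&\text{if }i\notin S.\end{cases}$$
Sending every basis element to $1$ gives an operad morphism $\varepsilon:O\to\mathrm{Com}$. Let $N$ be its kernel. Through $\varepsilon$, we regard $Q$-modules as $Q'$-modules and $A$-modules as $A'$-modules.

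Write $D(J)=H(J)\oplus O(J)$, where $H(J)$ is spanned by the admissible subsets containing $\star$. The spaces $O(J)$ form a two-sided ideal and an $O$-submodule of $D$. So the projection $\alpha:D\to H$ is a morphism of twisted algebras in $O$-modules.

Deleting $\star$ identifies the basis of $H(J)$ with $\{\varnothing\}$ for Perm, and with all subsets of $J$ for ComTrias. Thus $H$ is commutative, and multiplication $H(J)\otimes H(J')\to H(J\sqcup J')$ is an isomorphism. It follows that $H\odot-$ is an exact symmetric monoidal functor from $Q$-modules to $Q'$-modules. Separating the empty subset from the others gives
$$H\odot M=\begin{cases}M&\text{for Perm},\\ M\oplus(O\odot M)&\text{for ComTrias}.\end{cases}\tag{4}$$

For nonempty $J$, put $e_J=|J|^{-1}\sum_{j\in J}\{j\}$. Decompose $D(J)$ into three *colours*:
$$D_{\mathsf a}(J)=\{h-\varepsilon(h)e_J:h\in H(J)\},\qquad D_{\mathsf b}(J)=N(J),\qquad D_{\mathsf c}(J)=ke_J.$$
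The map $\alpha$ is an isomorphism on $D_{\mathsf a}$ and kills the other two colours. The map $\varepsilon$ is an isomorphism on $D_{\mathsf c}$ and kills the other two colours.

Call a gap between consecutive colours in a word **forbidden** if the pair is $\mathsf{ba}$, $\mathsf{bb}$, $\mathsf{ca}$ or $\mathsf{cb}$, and **allowed** otherwise.

**Lemma 5.** *Let $I=J_1\sqcup\dots\sqcup J_m$ with nonempty blocks. The multiplication*
$$D_{c_1}(J_1)\otimes\dots\otimes D_{c_m}(J_m)\to D(I)$$
*vanishes if $c_1\dots c_m$ has a forbidden gap. The direct sum of these maps over all other words is an isomorphism.*

*Proof.* For $u\in O(J)=D_{\mathsf b}(J)\oplus D_{\mathsf c}(J)$ we have $uv=\varepsilon(v)u$. This proves the first claim.

Multiplication $D(J)\otimes D(J')\to D(J\sqcup J')$ is onto. Indeed, an admissible set $S$ equals $S\cdot\{\star\}$ if $S\subset J$, and equals $((S\cap J)\cup\{\star\})\cdot(S\setminus J)$ otherwise. So the remaining words span $D(I)$.

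These words are $\mathsf a^m$, together with $\mathsf a^{i-1}\mathsf b\,\mathsf c^{m-i}$ and $\mathsf a^{i-1}\mathsf c^{m-i+1}$ for $1\le i\le m$. Their spaces have total dimension
$$\dim H(I)+\sum_{i=1}^m\dim H(J_1\sqcup\dots\sqcup J_{i-1})\,\dim O(J_i).$$
This equals $\dim D(I)$: the first term counts admissible sets containing $\star$, and the sum counts the others according to the last block they meet. ∎

### 4.2. Bar complexes and cyclic complexes

Since $A$ is Koszul, it has a minimal free resolution $\tilde A=(\mathsf T(V),\delta)\to A$. Here $V(0)=0$, the space $V(n)$ lies in degree $n-1$, and $\delta V\subset V\otimes V$. Hadamard products are exact, so $D\odot\tilde A\to A'$ is a quasi-isomorphism.

By Lemma 5, if we forget $\delta$, then $D\odot\tilde A$ is a quadratic monomial algebra. Its letters are the elements of the spaces $D_c(J)\otimes V(J)$, and its relations are the forbidden gaps. We can therefore use the standard word-by-word computation for monomial algebras.

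**Lemma 6.** *Let $L$ be a $d$-linear $A$-module concentrated in homological degree zero, with $d\ge0$. Then $L$ and $D\odot L$ are $d$-linear over $A'$, and $\partial N\odot L$ is $\max(d,1)$-linear over $A'$.*

*Proof.* The three modules are $\Psi\odot L$ for $\Psi=\partial\mathrm{Com},\,D,\,\partial N$.

In the third case we may assume $d\ge1$. To see this, let $d=0$. Since $\partial N(0)=0$, we can replace $L$ by $L_{\ge1}$. The sequence $0\to L_{\ge1}\to L\to L(0)\to0$ shows that $\operatorname{Tor}^A(L_{\ge1})(n)$ lies in degrees $n-1$ and $n$. The bar complex vanishes in degree $n$, so $L_{\ge1}$ is $1$-linear.

Choose a minimal free resolution $\tilde L=(G\otimes\tilde A,\delta)$ of $L$ over $\tilde A$. Then $G(n)\cong\operatorname{Tor}^A(L)(n)$ lies in degree $n-d$. The required Tor is the homology of
$$\mathsf B_{D\odot\tilde A}(\Psi\odot\tilde L).$$
Filter by the number of letters from $V$. The internal differentials increase this number, so only the bar differential survives in the associated graded complex.

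By Lemma 5, $\Psi\odot\tilde L$ decomposes into coloured words $c_0c_1\dots c_m$ without forbidden gaps. The initial letter comes from $G(J_0)$, and the other letters come from $V(J_1),\dots,V(J_m)$. The initial colour is restricted as follows:

* $c_0=\mathsf c$ for $\Psi=\partial\mathrm{Com}$;
* $c_0$ is arbitrary for $\Psi=D$;
* $c_0\in\{\mathsf a,\mathsf b\}$ for $\Psi=\partial N$.

The block $J_0$ can be empty only in the first two cases. The same description then holds with a one-dimensional coefficient space for the initial letter, formally coloured $\mathsf c$ or $\mathsf a$ respectively.

The associated graded complex is a direct sum over all coloured words $c_0\dots c_m$ with permitted initial colour, now with arbitrary gaps. In the summand of one word, every forbidden gap carries a bar. Each allowed gap may or may not carry one, and the differential removes bars at allowed gaps. So each allowed gap contributes an acyclic tensor factor $k\xrightarrow{\sim}k$.

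Only words with all $m$ gaps forbidden contribute to homology. In arity $n$ their degree is
$$m+(|J_0|-d)+\sum_{i=1}^m(|J_i|-1)=n-d.\qquad∎$$

Apply Lemmas 6 and 2 with $L=k$ and $L=A$. We obtain:
$$A'\text{ and }Q'\text{ are Koszul, and }Q\text{ is a }1\text{-linear }Q'\text{-module}.\tag{5}$$

**Lemma 7.** *The maps $\varepsilon$ and $\alpha$ induce an exact sequence of complexes of $Q'$-modules*
$$0\to Z\to C(Q')\xrightarrow{\ \pi\ }C(Q)\oplus\big(H\odot C(Q)\big)\to0.$$
*The complex $Z$ is $1$-linear, and $\pi$ induces an isomorphism*
$$W(Q')\cong W(Q)\oplus\big(H\odot W(Q)\big).\tag{6}$$

*Proof.* Since $H\odot-$ is exact and symmetric monoidal, the cyclic complex of $H\odot\bar A$ is $H\odot C(Q)$. This defines $\pi$. It is onto, as one sees by colouring all tensor factors $\mathsf c$, or all of them $\mathsf a$.

We claim that $H_*(Z(n))$ is concentrated in degree $n-1$. This statement does not involve the $Q'$-action. The map $\pi$ is defined and onto with $\tilde A$ in place of $A$, and cyclic complexes preserve quasi-isomorphisms. By the five lemma we may therefore replace $A$ by $\tilde A$. Filter again by the number of letters, which removes $\delta$.

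The cyclic complex now splits over cyclic coloured words with $m\ge1$ letters and $m$ gaps. The letters have disjoint nonempty label sets $J_1,\dots,J_m$, so no word has a rotational symmetry. The summand of one word is indexed by the *nonempty* sets of gaps that contain all forbidden gaps. These sets record where the word is cut into tensor factors. The differential removes a cut at an allowed gap.

A cyclic word without forbidden gaps is $\mathsf a^m$ or $\mathsf c^m$, because $\mathsf b$ and $\mathsf c$ can only be followed by $\mathsf c$. The map $\pi$ sends the summands of these words isomorphically onto its two targets, and it kills all other summands. Hence its kernel consists of the words with at least one forbidden gap.

For such a word, the nonemptiness condition is automatic. As before, any allowed gap makes the summand acyclic. If all gaps are forbidden, the summand has $m$ tensor factors and lies in degree
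$$(m-1)+\sum_{i=1}^m(|J_i|-1)=n-1.$$
This proves the claim. By (5) and Lemma 1(3), $Z$ is $1$-linear.

Finally, $Z(1)=0$ because $N(1)=0$. Thus $H_0(Z)=0$, which gives (6). ∎

**Lemma 8.** *Let $M=K_T(Q)$.*

1. *If $M$ is $1$-linear over $Q$, then $M$ and $H\odot M$ are $1$-linear over $Q'$.*
2. *If $\operatorname{Tor}^{Q'}_i(M)(n)=0$ for all $i<n-1$, then $M$ is $1$-linear over $Q$.*

*Proof.* Take the two-sided bar resolution $\mathsf B_Q(M)\circ Q\to M$ [F]. Let $F_r$ be the subcomplex of $Q$-modules generated by $\mathsf B_Q(M)$ in arities at most $r$. Then
$$F_r/F_{r-1}=\mathsf B_Q(M)(r)\otimes_{S_r}Q^{\otimes r}\simeq\operatorname{Tor}^Q(M)(r)\otimes_{S_r}Q^{\otimes r}.$$
By (4), $H\odot Q$ is $Q$ or $Q\oplus Q'$. By (5) and Lemma 1(2), both $Q^{\otimes r}$ and $H\odot Q^{\otimes r}=(H\odot Q)^{\otimes r}$ are $r$-linear over $Q'$.

Consequently, whenever $\operatorname{Tor}^Q(M)(r)$ lies in degree $r-1$, both $F_r/F_{r-1}$ and $H\odot(F_r/F_{r-1})$ are $1$-linear over $Q'$. This proves part 1.

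For part 2, note that $\mathsf B_Q(M)(r)$ lies in degrees at most $r-1$. If $M$ is not $1$-linear over $Q$, choose the least $r$ with $\operatorname{Tor}^Q_i(M)(r)\ne0$ for some $i<r-1$. Then $F_{r-1}$ is $1$-linear over $Q'$. In arity $r$, the long exact sequence of $F_{r-1}\subset F_r$ reads
$$\operatorname{Tor}^{Q'}_i(M)(r)\to\operatorname{Tor}^Q_i(M)(r)\to\operatorname{Tor}^{Q'}_{i-1}(F_{r-1})(r).$$
Both outer terms vanish, a contradiction. ∎

**Proof of Theorem B.** The first assertion is in (5). Both $Q$ and $Q'$ are Koszul by Lemma 2.

Put $T'=O(2)\otimes T$. Under (6) we have
$$\langle T'\rangle=\langle T\rangle\oplus\big(H\odot\langle T\rangle\big).\tag{7}$$
Indeed, the two sides agree in arity one. The right side is generated in arity one, since by (4) it is a quotient of a sum of copies of $Q$ and $Q'$.

Lemma 7 now gives an exact sequence
$$0\to Z\to K_{T'}(Q')\to K_T(Q)\oplus\big(H\odot K_T(Q)\big)\to0$$
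with $Z$ $1$-linear.

If $K_T(Q)$ is $1$-linear over $Q$, then the middle term is $1$-linear by Lemma 8(1). Conversely, suppose the middle term is $1$-linear. The long exact sequence gives $\operatorname{Tor}^{Q'}_i(K_T(Q))(n)=0$ for $i<n-1$, so Lemma 8(2) applies. Proposition 3 yields the stated equivalence. The assertion about unimodular operads is the Koszul dual of the case $T=0$. ∎

## 5. Arbitrary trace conditions: proof of Theorem C

**Step 1: the three initial operads.** For each $Q_0$ we need the following facts.

* The algebra $\partial Q_0$ and the wheeled operad $Q_0^\circlearrowleft$ are Koszul.
* The submodule $\langle Q_0(2)\rangle\subset W(Q_0)$ is a direct sum of copies of one quotient $M$ of the module $Q_0$, and $\partial M$ is $0$-linear.

Koszulness of $Q_0^\circlearrowleft$ is proved in [Me, MMS]. The algebras $\partial Q_0$ for Com, Lie and Ass are the symmetric algebra on $X$, the free algebra $\mathsf T(X)$, and $\mathsf T(X)\otimes\mathsf T(X)^{\mathrm{op}}$. All three are Koszul.

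For Com, we have $W=\mathrm{Com}$. Take $M=\mathrm{Com}$, so that $\partial M$ is free of rank one.

For Lie, $W$ is the species $\mathrm{Cyc}$ of nonempty cyclic words. Since $\operatorname{tr}\operatorname{ad}_{[x,y]}=0$, the submodule generated in arity one is $M=X$. Here $\partial M=k$.

For Ass, we have $W=\mathrm{Cyc}\oplus\mathrm{Cyc}\oplus(\mathrm{Cyc}\otimes\mathrm{Cyc})$, where Ass acts by substituting words for letters. The first two summands form the submodule generated in arity one, so $M=\mathrm{Cyc}$. Its derivative is the diagonal bimodule $\mathsf T(X)$, which has the linear resolution
$$0\to\mathsf T(X)\otimes X\otimes\mathsf T(X)\to\mathsf T(X)\otimes\mathsf T(X)\to\mathsf T(X)\to0.$$

These descriptions also give $\dim W(Q_0)(n)=w_n$.

**Step 2: reduction to $\langle T\rangle$.** Write $Q=O_1\odot\dots\odot O_r\odot Q_0$, where each $O_s$ is Perm or ComTrias. By Theorem B, both $\partial Q$ and $Q^\circlearrowleft$ are Koszul. Hence $K(Q)$ is $1$-linear. By (2) and Proposition 3, it remains to show that $\langle T\rangle$ is $1$-linear for every $T\subset Q(2)$.

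**Step 3: auxiliary modules.** Let $N_s=\ker(O_s\to\mathrm{Com})$. For $\sigma\subset[r]$, define $Q$-modules
$$M_\sigma=\Big(\bigodot_{s\in\sigma}O_s\Big)\odot M,\qquad N_\sigma=\Big(\bigodot_{s\in\sigma}N_s\Big)\odot M.$$
The factors $O_s$ with $s\notin\sigma$ act through $\varepsilon$.

Derivatives commute with Hadamard products. Repeated use of Lemma 6 shows that $\partial M_\sigma$ is $0$-linear, and that $\partial N_\sigma$ is $1$-linear if $\sigma\ne\varnothing$. By Lemma 2,
$$M_\sigma\text{ is }1\text{-linear},\qquad N_\sigma\text{ is }2\text{-linear for }\sigma\ne\varnothing.\tag{8}$$

**Step 4: a presentation of $\langle T\rangle$.** Iterating (7) and (4) gives
$$\langle Q(2)\rangle=\bigoplus_jM_{\sigma_j}$$
for a finite list of subsets $\sigma_j\subset[r]$. Each summand is one-dimensional in arity one, so an element $t\in T$ has scalar coordinates $t_j$.

Let $p_j:M_{[r]}\to M_{\sigma_j}$ be the projection induced by the maps $\varepsilon$, and define
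$$\varphi:T\otimes M_{[r]}\to\bigoplus_jM_{\sigma_j},\qquad t\otimes m\mapsto\big(t_j\,p_j(m)\big)_j.$$
The module $M_{[r]}$ is a quotient of $Q$, so it is generated in arity one. Therefore the image of $\varphi$ is $\langle T\rangle$.

The splittings of species $O_s=N_s\oplus\mathrm{Com}$ give $M_{[r]}=\bigoplus_\rho N_\rho$ as species. On $N_\rho$, the map $p_j$ is the identity if $\rho\subset\sigma_j$ and zero otherwise. Hence
$$\ker\varphi=\bigoplus_{\rho\subset[r]}T_\rho\otimes N_\rho,\qquad T_\rho=\{t\in T:\ t_j=0\text{ whenever }\rho\subset\sigma_j\}.$$
In particular, $T_\varnothing=0$.

The sums $\bigoplus_{|\rho|\ge a}N_\rho$ are submodules of $M_{[r]}$. Their successive quotients are $\bigoplus_{|\rho|=a}N_\rho$ as modules. So $\ker\varphi$ has a filtration whose quotients are sums of modules $N_\rho$ with $\rho\ne\varnothing$. By (8), it is $2$-linear.

In the exact sequence
$$\operatorname{Tor}^Q_i(T\otimes M_{[r]})\to\operatorname{Tor}^Q_i(\langle T\rangle)\to\operatorname{Tor}^Q_{i-1}(\ker\varphi),$$
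both outer terms are concentrated in arity $i+1$. Thus $\langle T\rangle$ is $1$-linear and $Q_T$ is Koszul. Duality gives the result for $Q^!$.

**Step 5: the minimal resolution.** The Koszul dual of $\mathcal U(Q^!)$ is $Q^\circlearrowleft$. So the generators with $n$ inputs and no output form the space $W(Q)(n)^*\otimes\operatorname{sgn}_n$, in degree $n$. By (6), each factor Perm multiplies its dimension by $2$, and each factor ComTrias multiplies it by $2^n+1$. ∎

## 6. The Poisson operad: proof of Theorem D

We first record a necessary condition:

> If $P_T$ is Koszul, then $J=\ker(T\otimes P\to\langle T\rangle)$ is generated in arity two.

Indeed, $K(P)$ has homology only in positive degrees, so $\operatorname{Tor}^P_0(K(P))=0$. By (2), $\operatorname{Tor}^P_1(\langle T\rangle)$ is then a quotient of $\operatorname{Tor}^P_1(K_T(P))$, which lies in arity two. But $\operatorname{Tor}^P_1(\langle T\rangle)$ is the space of minimal generators of $J$.

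Now let $P=\mathrm{Pois}$. Since Pois is self-dual, the case $T=0$ is dual to the case $T=P(2)$. We may therefore assume $T\ne0$.

Evaluate all species on a vector space $V$, and let $F=P(V)$ be the free Poisson algebra. The algebra $(\partial P)(V)$ is its enveloping algebra. It is generated by the operators $m_f=f\cdot(-)$ and $h_f=\{f,-\}$, linear in $f\in F$, with defining relations
$$m_{fg}=m_fm_g,\quad h_{fg}=m_fh_g+m_gh_f,\quad m_{\{f,g\}}=[h_f,m_g],\quad h_{\{f,g\}}=[h_f,h_g].$$
Write $\operatorname{tr}$ for the class modulo commutators. The space $T$ consists of combinations of $m$ and $h$, and the map $T\otimes F\to W(P)(V)$ sends $(\lambda m+\mu h)\otimes f$ to $\operatorname{tr}(\lambda m_f+\mu h_f)$.

**Relations in arity two.** The traces of $m_{\{f,g\}}$ and $h_{\{f,g\}}$ vanish. For $V=kt$, the assignment $m_f\mapsto f$, $h_f\mapsto sf'(t)$ defines a homomorphism to $k[s,t]$. It shows that $\operatorname{tr}m_{t^2}$ and $\operatorname{tr}h_{t^2}$ are linearly independent.

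Hence $J(2)$ is exactly $T$ tensored with the bracket. The submodule it generates evaluates to $T\otimes\{F,F\}$. It suffices to find $u\notin\{F,F\}$ with $\operatorname{tr}m_u=\operatorname{tr}h_u=0$.

Take $V=kx\oplus ky$, and put $z=\{x,y\}$ and $u=z^3$.

**Both traces vanish.** Since $m_{f\{a,b\}}=[m_fh_a,m_b]$, this operator has zero trace. In particular $\operatorname{tr}m_u=0$. Next,
$$[m_fh_ah_b,m_g]=m_{f\{a,g\}}h_b+m_{f\{b,g\}}h_a+m_{f\{a,\{b,g\}\}},$$
and therefore
$$\operatorname{tr}(m_{f\{a,g\}}h_b)=-\operatorname{tr}(m_{f\{b,g\}}h_a).$$
The choice $(f,a,b,g)=(z,x,z,y)$ gives
$$\operatorname{tr}(m_{z^2}h_z)=-\operatorname{tr}(m_{z\{z,y\}}h_x).$$
The choice $(f,a,b,g)=(\{z,y\},x,x,y)$ shows that the right side is zero. Thus $\operatorname{tr}h_u=3\operatorname{tr}(m_{z^2}h_z)=0$.

**The element $u$ is not a sum of brackets.** We have $F=\bigoplus_{j\ge1}S^j(\mathfrak f)$, where $\mathfrak f$ is the free Lie algebra on $x,y$. The identity $\{ab,c\}=\{a,bc\}+\{b,ac\}$ gives $\{F,F\}=\{\mathfrak f,F\}$.

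Define $\rho:\mathfrak f\to\mathfrak{gl}_3$ by $\rho(x)=E_{12}+E_{23}$ and $\rho(y)=E_{21}+2E_{32}$. Then $\rho(z)=\operatorname{diag}(1,1,-2)$. The formula $a^3\mapsto\operatorname{Tr}(\rho(a)^3)$ defines an $\mathfrak f$-invariant functional on $S^3(\mathfrak f)$. Extended by zero to $F$, it kills $\{\mathfrak f,F\}$ and takes the value $-6$ on $u$.

So $J$ is not generated in arity two, and $\mathrm{Pois}_T$ is not Koszul. ∎

## References

[BBGN] C. Bai, O. Bellier, L. Guo, X. Ni, *Splitting of operations, Manin products, and Rota–Baxter operators*, Int. Math. Res. Not. (2013).

[Br] S. Bruinsma, *On cohomology of graph complexes*, arXiv:2311.18745.

[D] V. Dotsenko, *Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads*, arXiv:2311.18594.

[DK] V. Dotsenko, A. Khoroshkin, *Gröbner bases for operads*, Duke Math. J. 153 (2010); *Quillen homology for operads via Gröbner bases*, Doc. Math. 18 (2013).

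[F] B. Fresse, *Koszul duality of operads and homology of partition posets*, Contemp. Math. 346 (2004).

[G] J. Granåker, *Unimodular $L_\infty$-algebras*, arXiv:0803.1763.

[K] A. Khoroshkin, *PBW property for associative universal enveloping algebras over an operad*, arXiv:1807.05873.

[LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.

[Me] S. Merkulov, *PROP profile of deformation quantization and graph complexes with loops and wheels*, arXiv:math/0412257.

[MMS] M. Markl, S. Merkulov, S. Shadrin, *Wheeled PROPs, graph complexes and the master equation*, J. Pure Appl. Algebra 213 (2009), 496–535.

[V] B. Vallette, *Manin products, Koszul duality, Loday algebras and Deligne conjecture*, J. Reine Angew. Math. 620 (2008).
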